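\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem*{Th*}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{DEFIN}{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Symplectic packings, star-shaped domains and the spectral capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the open ball of capacity $1$ in $\C^n$. The spectral capacities of two disjoint symplectically star-shaped domains in $B$ are known to have sum less than $1$, which generalizes Gromov's two-ball theorem. We prove that for $n\geq 3$ there is no other constraint, however many domains are packed. A finite or infinite sequence $a_1\geq a_2\geq\cdots>0$ is the sequence of capacities of such a packing if and only if $a_1+a_2<1$. In particular, $B$ contains infinitely many disjoint symplectically star-shaped domains whose displacement energies all exceed $\frac12-\varepsilon$. Part 1 gives a criterion for pulling two cones apart at their vertex by a $C^0$-small symplectomorphism, and builds the domains. Part 2 estimates their capacities. We also treat polydiscs and superadditive sequences of capacities.
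\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A symplectic packing is a collection of pairwise disjoint symplectic images of model domains inside a given target. Two kinds of measurement restrict packings. One is volume, which is additive. The other is symplectic capacity, which is two-dimensional in nature and is detected by holomorphic curves or periodic orbits. For balls each measurement determines the other, so their effects cannot be told apart. For general star-shaped domains capacity does not bound volume from below, and one can ask what capacity alone forbids. Theorems A and B below answer this question for the spectral capacity, when the target is a ball of dimension at least six.

Throughout, $\C^n$ has its standard symplectic form and $\rho_j=\pi|z_j|^2$. We write $B^{2n}(r)=\{\rho_1+\cdots+\rho_n<r\}$ for the open ball of capacity $r$, and $S^{2n-1}(r)$ for its boundary.

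\begin{DEFIN}
A \textbf{star-shaped domain} is a set $\{rv: |v|=1,\ 0\leq r\leq f(v)\}\subset\C^n$, where $f$ is smooth and positive. A \textbf{symplectically star-shaped domain} is the image of such a set under a symplectomorphism of $\C^n$.
\end{DEFIN}

\begin{DEFIN}
The \textbf{spectral capacity} $c(U)$ of an open set $U\subset\C^n$ is the supremum of the spectral invariants $c(H)$ of Hamiltonians $H$ with compact support in $U$. For a compact domain $K$ we put $c(K)=c(\Int K)$.
\end{DEFIN}

This capacity goes back to Viterbo \cite{Vi}. We use its Floer-theoretic version \cite{Sw,FS}, recalled in Section~\ref{sec-prelim2}. It is a lower bound for the displacement energy. Two examples indicate the range of possible behavior.

\begin{example}\label{ex-balls}
Gromov \cite{Gr} showed that two disjoint closed symplectic balls in $B^{2n}(1)$ have capacities satisfying $a_1+a_2<1$. In dimension four there are further obstructions \cite{MP}. For $n\geq3$, Siegel and Yao \cite{SY} conjectured, and it was recently proved in \cite{OAI}, that finitely many balls pack $B^{2n}(1)$ exactly when Gromov's inequality holds for each pair and $\sum_j a_j^n<1$. Thus fewer than $a^{-n}$ balls of capacity $a$ can be packed.
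\end{example}

\begin{example}\label{ex-shells}
Every neighborhood of $S^{2n-1}(r)$ has spectral capacity at least $r$ (see Lemma~\ref{lem-sphere}). Concentric shells therefore give infinitely many disjoint open subsets of $B^{2n}(1)$ with capacity close to $1$. For arbitrary open sets even Gromov's inequality fails.
\end{example}

Star-shaped domains lie between these extremes. On the rigid side, Alizadeh, Atallah and Cant \cite{AAC} computed the spectral diameter of the ball and recovered the two-ball theorem from it. Combined with the max formula of Humili\`ere, Le Roux and Seyfaddini \cite{HLS}, their computation gives Gromov's inequality for any two disjoint symplectically star-shaped domains. On the flexible side, Hermann \cite{He} obtained star-shaped domains of large capacity and arbitrarily small volume by thickening the cone over a Lagrangian torus. There are also infinite packings of bounded sets by Hamiltonian images of one Lagrangian torus, based on Chekanov's classification of product tori \cite{Ch,Br,BS}. These results do not combine directly into packings by star-shaped domains, because the cones over disjoint sets all meet at the vertex. For the concentric spheres of Example~\ref{ex-shells}, Gromov's inequality shows that this intersection cannot be removed.

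Our problem is to find all inequalities among the capacities of three or more disjoint symplectically star-shaped domains in a ball. In particular, must the capacities tend to zero as the number of domains grows? We know of no printed statement of the problem in this form, and of no earlier answer to the last question.

The paper has two parts. Part~\ref{part-1} is geometric and uses no Floer theory. Its main result is the following (Theorem~\ref{th-A}).

\begin{Th*}[A]
Let $n\geq3$ and $0<a<t$. There are pairwise disjoint symplectically star-shaped domains
\[
K_1,K_2,\ldots\subset B^2(t)\times B^{2n-2}(t)
\]
and numbers $b_j>a$ such that $\Int K_j$ contains the image of $S^1(b_j)\times S^{2n-3}(a)$ under a symplectomorphism of $\C^n$.
\end{Th*}

Part~\ref{part-2} deduces the packing criterion (Theorem~\ref{th-B}).

\begin{Th*}[B]
Let $n\geq3$, and let $a_1\geq a_2\geq\cdots$ be a finite or infinite sequence of positive numbers with at least two terms. The following are equivalent.
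\begin{itemize}
\item[(1)] There are pairwise disjoint symplectically star-shaped domains $K_j\subset B^{2n}(1)$ with $c(K_j)=a_j$ for all $j$.
\item[(2)] $a_1+a_2<1$.
\end{itemize}
\end{Th*}

Two comments on the statement:
\begin{itemize}
\item[(i)] The new implication is (2)$\Rightarrow$(1). The converse follows from \cite{AAC,HLS}, and we include the short deduction.
\item[(ii)] For each $a<\frac12$ the constant sequence $a_j=a$ is allowed. The constant $\frac12$ is optimal and does not depend on $n$.
\end{itemize}

The hypothesis $n\geq3$ is essential to our method (Remark~\ref{rem-four}). For $n=1$ the capacity of a disc is its area, so Theorem B is false. We do not decide the case $n=2$. Nor do we decide the analogous problem for the Hofer--Zehnder capacity.

We finish by outlining the proofs. The sets $S^1(a+\delta)\times S^{2n-3}(a)$ lie in different levels of the function $\mu=\rho_1-\rho_2-\cdots-\rho_n$, and the cones over them are nested. We move each set, inside its level, off the hyperplane $z_n=0$. For a rapidly decreasing sequence of levels, the new cones are then told apart by the ratio $\mu/\rho_n$. This ratio is conserved by a hyperbolic linear flow in $z_1,z_2$. The flow can therefore press one cone against an isotropic $2$-plane without touching the others, after which a translation detaches its vertex. Flows preserving an indefinite Hermitian form also appear in the contact squeezing construction of Eliashberg, Kim and Polterovich \cite{EKP}. The capacity estimate comes from the product formula for spectral invariants.

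\part{Star-shaped domains from cones}\label{part-1}

\section{Preliminaries for Part 1}\label{sec-prelim1}

We use two standard results. The first is the extension after restriction principle \cite{EH,Sch}.

\begin{Th}\label{th-ext}
Let $S\subset\C^m$ be compact and convex, and let $\iota$ be a symplectic embedding of a neighborhood of $S$ into $\C^m$. Then some compactly supported Hamiltonian diffeomorphism of $\C^m$ agrees with $\iota$ on $S$.
\end{Th}

In particular, on any compact set a symplectomorphism of $\C^m$ agrees with a compactly supported Hamiltonian diffeomorphism.

The functions $\rho_j$ and $\arg(z_j)/2\pi$ identify $(\C^*)^m$ symplectically with $\R_{>0}^m\times T^m$, where $T^m=\R^m/\Z^m$. Under this identification $B^{2m}(r)\cap(\C^*)^m$ becomes $\Delta^m(r)\times T^m$, where $\Delta^m(r)=\{y\in\R^m_{>0}:\sum y_j<r\}$. Traynor \cite{Tr} showed that this product contains symplectic balls of every capacity less than $r$ (see also \cite{Sch}). With Theorem~\ref{th-ext} this gives the following.

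\begin{Th}\label{th-Traynor}
For $0<r<r'$ there is a compactly supported Hamiltonian diffeomorphism $\sigma$ of $\C^m$ such that $\sigma\big(\overline{B^{2m}(r)}\big)\subset B^{2m}(r')\cap(\C^*)^m$.
\end{Th}

We also need to thicken star-shaped sets.

\begin{Lem}\label{lem-thicken}
Let $S\subset\C^n$ be a non-empty compact set with $[0,1]\cdot S=S$, and let $O\supset S$ be open. There is a star-shaped domain $X$ with $S\subset\Int X$ and $X\subset O$.
\end{Lem}

\begin{proof}
For a unit vector $v$ put $f_-(v)=\max\{r\geq0:rv\in S\}$ and $f_+(v)=\sup\{r\geq0:[0,r]\,v\subset O\}$. Then $f_-$ is upper semicontinuous, $f_+$ is lower semicontinuous, and $0\leq f_-<f_+\leq\infty$. So near each $v$ some constant lies strictly between them. A partition of unity gives a smooth $f$ with $f_-<f<f_+$, and this function defines $X$.
\end{proof}

\section{A hyperbolic flow}\label{sec-flow}

From now on $n\geq3$. By a \emph{cone} we mean a closed subset $C\subset\C^n$ with $\R_{\geq0}\cdot C=C$. If $N$ is compact and $0\notin N$, then $\R_{\geq0}\cdot N$ is a cone. Consider the real linear maps
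\begin{equation}\label{eq-flow}
g_s(z)=(z_1\cosh s+\bar z_2\sinh s,\ z_2\cosh s+\bar z_1\sinh s,\ z_3,\ldots,z_n).
\end{equation}
They form the Hamiltonian flow of a quadratic form $Q$, namely $\pm\operatorname{Im}(z_1z_2)$ according to the sign convention. Expanding \eqref{eq-flow} shows that $g_s$ preserves $\rho_1-\rho_2$. Hence it preserves
\[
\mu=\rho_1-\rho_2-\cdots-\rho_n .
\]
Since $n\geq3$, it also preserves $\rho_n$.

There is an orthogonal splitting $\C^n=V_+\oplus V_-\oplus V_0$ into real subspaces, where
\[
V_\pm=\{(\zeta,\pm\bar\zeta,0,\ldots,0):\zeta\in\C\},\qquad V_0=\{z_1=z_2=0\}.
\]
The map $g_s$ acts on the three summands by $e^{s}$, $e^{-s}$ and $1$.

\begin{Lem}\label{lem-press}
Let $C$ be a cone with $\rho_1\neq\rho_2$ on $C\setminus\{0\}$, and let $\varepsilon>0$. There is $T>0$ such that $\dist(p,V_+)\leq\varepsilon|p|$ for all $p\in g_T(C)$.
\end{Lem}

\begin{proof}
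On $V_-\oplus V_0$ we have $\rho_1=\rho_2$. So the $V_+$-component $z_+$ of a non-zero $z\in C$ is non-zero. By compactness of the unit sphere in $C$, there is $\theta>0$ with $|z_+|\geq\theta|z|$ on $C$. For $z\in C$ and $T>0$ we get $\dist(g_Tz,V_+)\leq|z|$ and $|g_Tz|\geq e^T\theta|z|$. Any $T$ with $e^T\theta\varepsilon\geq1$ will do.
\end{proof}

\section{Separating two cones}\label{sec-separate}

The next theorem is the central step. The two cones in it share their vertex, and the conclusion removes this intersection.

\begin{Th}\label{th-separate}
Let $C,C'\subset\C^n$ be cones such that:
\begin{itemize}
\item[(a)] $\rho_1\neq\rho_2$ on $C\setminus\{0\}$;
\item[(b)] $z_n\neq0$ on $C'\setminus\{0\}$;
\item[(c)] $g_s(C)\cap C'=\{0\}$ for all $s\geq0$.
\end{itemize}
Then for each $d>0$ there is a symplectomorphism $\psi$ of $\C^n$ with $\psi(C)\cap C'=\emptyset$ and $|\psi(z)-z|\leq d$ for all $z$.
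\end{Th}

\begin{proof}
By (b) and compactness there is $\kappa\in(0,1]$ such that
\begin{equation}\label{eq-kappa}
|z_n|\geq\kappa|z|\qquad\text{on }C'.
\end{equation}
Fix $0<\varepsilon<\kappa/2$ and take $T$ from Lemma~\ref{lem-press}.

First we cut off the flow so that it leaves $C'$ alone. The set $\Sigma=\bigcup_{0\leq s\leq T}g_s(C)$ is a cone, and by (c) it meets $C'$ only at $0$. Choose a smooth function $\beta$ on $\C^n\setminus\{0\}$, homogeneous of degree $0$, which equals $1$ near $\Sigma\setminus\{0\}$ and $0$ near $C'\setminus\{0\}$. Choose a smooth function $\gamma$ on $\C^n$ which vanishes near $0$ and equals $1$ for $|z|\geq1$. Then $F=\beta\gamma Q$ is smooth on $\C^n$ and vanishes near $C'$. It is homogeneous of degree $2$ for $|z|\geq1$, so its second derivatives are bounded. Its Hamiltonian vector field is therefore globally Lipschitz. The time-$T$ map $\Phi$ is a symplectomorphism of $\C^n$, its inverse is Lipschitz with some constant $\Lambda$, and it fixes $C'$ pointwise.

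If $z\in C$ and $|z|>e^T$, then the path $g_s(z)$, $0\leq s\leq T$, stays in $\Sigma\cap\{|z|>1\}$. Near this set $F=Q$, so $\Phi(z)=g_T(z)$. The rest of $C$ is compact. Hence for some $R>0$
\begin{equation}\label{eq-image}
\Phi(C)\subset g_T(C)\cup\{|p|\leq R\}.
\end{equation}

Next we translate. Choose $w\in V_-$ with $|w|=R/\varepsilon$. We claim that
\begin{equation}\label{eq-claim}
(\Phi(C)+w)\cap C'=\emptyset .
\end{equation}
Let $p\in\Phi(C)$ and $z=p+w$, so that $z_n=p_n$. By \eqref{eq-image} there are two cases.

Suppose that $p\in g_T(C)$. Both $w$ and $V_0$ are orthogonal to $V_+$, so $|\langle p,w\rangle|\leq\varepsilon|p||w|$ and $|p_n|\leq\varepsilon|p|$. Then
\[
|z|^2\geq(1-\varepsilon)(|p|^2+|w|^2).
\]
Since $\varepsilon<\frac12$, this gives $z\neq0$ and $|p|\leq2|z|$. Thus $|z_n|\leq2\varepsilon|z|$.

Suppose that $|p|\leq R=\varepsilon|w|$. Then $|z|\geq|w|/2>0$, and again $|z_n|\leq\varepsilon|w|\leq2\varepsilon|z|$.

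In both cases $|z_n|<\kappa|z|$. By \eqref{eq-kappa} we have $z\notin C'$, which proves \eqref{eq-claim}.

Put $\psi_1(z)=\Phi^{-1}(\Phi(z)+w)$. Since $\Phi(C')=C'$, \eqref{eq-claim} gives $\psi_1(C)\cap C'=\emptyset$. Also $|\psi_1(z)-z|\leq\Lambda|w|$ for all $z$. Finally, for $r>0$ let $\psi_r(z)=r\psi_1(z/r)$. This is a symplectomorphism which moves points by at most $r\Lambda|w|$. Both cones are invariant under dilation, so $\psi_r(C)\cap C'=\emptyset$. Take $\psi=\psi_r$ with $r$ small.
\end{proof}

\section{Construction of the disjoint domains}\label{sec-construction}

Fix $0<a<t$, and choose $a'\in(a,t)$. By Theorem~\ref{th-Traynor} there is a compactly supported Hamiltonian diffeomorphism $\sigma$ of $\C^{n-1}$ such that
\[
Y:=\sigma\big(S^{2n-3}(a)\big)\subset B^{2n-2}(a')\cap(\C^*)^{n-1}.
\]
For $\delta\geq0$, $\theta\in\R/2\pi\Z$ and $u\in\C^{n-1}$ put
\[
\Psi(\delta,\theta,u)=\Big(\sqrt{\delta/\pi+|u|^2}\;e^{i\theta},\ e^{-i\theta}u\Big)\in\C\times\C^{n-1}.
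\]
Then $\mu\circ\Psi=\delta$, and $\Psi$ restricts to a diffeomorphism from $\{\delta>0\}$ onto $\{\mu>0\}$. It pulls the standard Liouville form $\sum_j\rho_j\,d\arg(z_j)/2\pi$ back to the sum of $\delta\,d\theta/2\pi$ and the standard Liouville form of $\C^{n-1}$. So it is symplectic for the product structure. Define compact sets
\[
N_\delta=\Psi\big(\{\delta\}\times(\R/2\pi\Z)\times Y\big),\qquad 0\leq\delta<t-a' .
\]

\begin{Lem}\label{lem-cores}
The sets $N_\delta$ have the following properties.
\begin{itemize}
\item[(a)] $N_\delta\subset B^2(t)\times B^{2n-2}(t)$.
\item[(b)] There is $\eta>0$, independent of $\delta$, such that $\eta\leq\rho_n\leq a'$ on $N_\delta$. Consequently $\delta/a'\leq\mu/\rho_n\leq\delta/\eta$ and $\rho_1>\rho_2$ on $N_\delta$.
\item[(c)] For $\delta>0$, the set $N_\delta$ is the image of $S^1(a+\delta)\times S^{2n-3}(a)$ under a compactly supported Hamiltonian diffeomorphism of $\C^n$.
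\end{itemize}
\end{Lem}

\begin{proof}
On $N_\delta$ we have $\rho_2+\cdots+\rho_n<a'$ and $\rho_1<a'+\delta<t$, which gives (a). The last coordinate does not vanish on the compact set $Y$, which gives $\eta$. The rest of (b) follows from $\mu=\delta$ and $\rho_1-\rho_2=\delta+\rho_3+\cdots+\rho_n$.

For (c), note that
\[
\Psi\big(\{\delta\}\times(\R/2\pi\Z)\times S^{2n-3}(a)\big)=S^1(a+\delta)\times S^{2n-3}(a).
\]
Let $G_s(u)$ be a compactly supported Hamiltonian generating $\sigma$. Let $\chi$ have compact support in $(0,\infty)$ and equal $1$ near $\delta$. In the coordinates $\Psi$, the function $\chi(\mu)G_s(u)$ extends by zero to a compactly supported Hamiltonian on $\C^n$. On the level $\mu=\delta$ its time-one map is $(\theta,u)\mapsto(\theta,\sigma(u))$.
\end{proof}

\begin{Th}\label{th-A}
Let $n\geq3$ and $0<a<t$. There are pairwise disjoint symplectically star-shaped domains $K_1,K_2,\ldots$ in $P=B^2(t)\times B^{2n-2}(t)$, and numbers $b_j>a$, such that $\Int K_j$ contains the image of $S^1(b_j)\times S^{2n-3}(a)$ under a symplectomorphism of $\C^n$.
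\end{Th}

\begin{proof}
Choose $t-a'>\delta_1>\delta_2>\cdots>0$ with
\begin{equation}\label{eq-lacunary}
\delta_{j+1}/\eta<\delta_j/a'\qquad\text{for all }j.
\end{equation}
Define cones
\[
C_j=\R_{\geq0}\cdot N_{\delta_j},\qquad
\Gamma_j=\R_{\geq0}\cdot\bigcup_{0\leq\delta\leq\delta_j}N_\delta .
\]
The union defining $\Gamma_j$ is compact and misses $0$, so $\Gamma_j$ is indeed closed. Clearly $C_j\cup\Gamma_{j+1}\subset\Gamma_j$.

The pair $(C_j,\Gamma_{j+1})$ satisfies the hypotheses of Theorem~\ref{th-separate}. Conditions (a) and (b) follow from Lemma~\ref{lem-cores}(b). For (c), the ratio $\mu/\rho_n$ is invariant under $g_s$ and under dilations. It is therefore at least $\delta_j/a'$ on $g_s(C_j)\setminus\{0\}$, and at most $\delta_{j+1}/\eta$ on $\Gamma_{j+1}\setminus\{0\}$. By \eqref{eq-lacunary} these two sets are disjoint.

We construct the $K_j$ inductively, with the additional property $K_j\cap\Gamma_{j+1}=\emptyset$. Suppose that $K_1,\ldots,K_{j-1}$ have been found. They are compact and miss $\Gamma_j$. The compact set $S=[0,1]\cdot N_{\delta_j}$ lies in $\Gamma_j$. It also lies in $P$, which is convex and contains $0$. So
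\[
O=P\setminus(K_1\cup\cdots\cup K_{j-1})
\]
is an open neighborhood of $S$. Apply Theorem~\ref{th-separate} to $(C_j,\Gamma_{j+1})$, with $d$ smaller than the distance from $S$ to $\C^n\setminus O$. We obtain a symplectomorphism $\psi$ with $\psi(S)\subset O\setminus\Gamma_{j+1}$. By Lemma~\ref{lem-thicken} there is a star-shaped domain $X$ with
\[
S\subset\Int X,\qquad X\subset\psi^{-1}(O\setminus\Gamma_{j+1}).
\]
Put $K_j=\psi(X)$. This domain lies in $P$, and it misses $\Gamma_{j+1}$ and the earlier domains. Its interior contains $\psi(N_{\delta_j})$. By Lemma~\ref{lem-cores}(c) we can take $b_j=a+\delta_j$.
\end{proof}

\begin{Rem}\label{rem-four}
The cones $C_j$ are invariant under the circle action generated by $\mu$. For $n=2$, any two orbits of this action in the unit sphere have linking number $\pm1$. The cones over them then have non-zero intersection number at the vertex, and no $C^0$-small homeomorphism separates them. So the construction has no direct analogue in dimension four.
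\end{Rem}

\part{Spectral capacities of disjoint domains}\label{part-2}

We now show that the domains of Part~\ref{part-1} have capacity at least $a$, and place them beside one large ball.

\section{Preliminaries for Part 2}\label{sec-prelim2}

Floer homology is taken with coefficients in $\Z/2$. Let $M=\C^k/L\Z^{2k}$, with $L>0$, be a torus with the standard symplectic form. For a Hamiltonian $H$ on $M$, let $c_M(H)$ be Schwarz's spectral invariant of the fundamental class \cite{Sw}. Signs are chosen so that a critical point $x$ of an autonomous $H$ has action $H(x)$. We use the following known properties.

\begin{itemize}
\item[(S1)] $c_M(H)$ is the action of a contractible $1$-periodic orbit of $H$ \cite{Sw}.
\item[(S2)] If $H\leq H'$ then $c_M(H)\leq c_M(H')$, and $c_M(H+h)=c_M(H)+h$ for constants $h$ \cite{Sw}. In particular $c_M$ is continuous in the uniform norm.
\item[(S3)] If $H$ is autonomous and sufficiently $C^2$-small, then $c_M(H)=\max H$ \cite{Sw}.
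\item[(S4)] $c_{M_1\times M_2}\big(H_1(x_1)+H_2(x_2)\big)=c_{M_1}(H_1)+c_{M_2}(H_2)$ \cite[Theorem 5.1]{EP}.
\item[(S5)] If $H_1,H_2$ are supported in disjoint $\pi_1$-injective Liouville domains in $M$, then $c_M(H_1+H_2)=\max\{c_M(H_1),c_M(H_2)\}$ \cite{HLS}.
\end{itemize}

For compactly supported $H$ on $\C^n$, let $c(H)$ be the corresponding invariant of \cite{FS}. Write $\bar H$ for the compactly supported Hamiltonian generating the inverse of the flow of $H$.

\begin{itemize}
\item[(S6)] If $H$ is supported in an open ball whose closure projects injectively to $M=\C^n/L\Z^{2n}$, then $c(H)=c_M(H)$. This is the locality theorem of \cite{GT}.
\item[(S7)] The capacity $c(U)$ is invariant under compactly supported Hamiltonian diffeomorphisms, satisfies $c(\lambda U)=\lambda^2c(U)$ for $\lambda>0$, and is at most the displacement energy of $U$ \cite{FS}.
\item[(S8)] If $H$ is supported in $B^{2n}(r)$, then $c(H)+c(\bar H)\leq r$ \cite{AAC}.
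\end{itemize}

By (S7) and Theorem~\ref{th-ext}, the capacity of a bounded open set is finite and is invariant under all symplectomorphisms of $\C^n$.

\section{Capacity near a product of spheres}\label{sec-product}

Estimates of the following kind are classical for the Ekeland--Hofer capacity (compare \cite{EH}). We derive the spectral version from the properties above.

\begin{Lem}\label{lem-sphere}
Let $0<h<r$, and let $U$ be a bounded open neighborhood of $S^{2k-1}(r)$ in $\C^k$. There is a smooth $G:\C^k\to[0,h]$, compactly supported in $U$, such that $c_M(G)=h$ on $M=\C^k/L\Z^{2k}$ for all large $L$.
\end{Lem}

\begin{proof}
Let $f:\R\to[0,h]$ be a smooth function with $f(r)=h$, supported in a short interval around $r$ contained in $(h,\infty)$, whose only critical values are $0$ and $h$. Put $G(z)=f(\pi|z|^2)$.

Let $0<s\leq1$. The constant orbits of $sG$ have action $0$ or $sh$. A non-constant $1$-periodic orbit lies on a sphere $\pi|z|^2=\rho>h$ on which $sf'(\rho)$ is a non-zero integer $m$. Its action is $sf(\rho)-m\rho$. This is negative if $m>0$ and greater than $h$ if $m<0$.

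By (S2) and (S3) we have $0\leq c_M(sG)\leq sh$. So (S1) gives $c_M(sG)/s\in\{0,h\}$. This ratio is continuous on $(0,1]$, and it equals $h$ for small $s$ by (S3). Hence $c_M(G)=h$.
\end{proof}

\begin{Prop}\label{prop-product}
If $b\geq a>0$, then every open neighborhood $U$ of $S^1(b)\times S^{2n-3}(a)$ in $\C^n$ satisfies $c(U)\geq a$.
\end{Prop}

\begin{proof}
Let $0<h<a$. Choose bounded open neighborhoods $U_1,U_2$ of the two spheres with $U_1\times U_2\subset U$. Take $G_1,G_2$ from Lemma~\ref{lem-sphere}, and put
\[
H(z_1,z')=G_1(z_1)G_2(z')/h .
\]
This function has compact support in $U$. Since $(h-G_1)(h-G_2)\geq0$, we have $H\geq G_1+G_2-h$ on a product $M$ of two large tori. By (S6), (S2) and (S4),
\[
c(H)=c_M(H)\geq h+h-h=h .
\]
Now let $h$ tend to $a$.
\end{proof}

\begin{Cor}\label{cor-prescribed}
Let $n\geq3$ and $0<a<t$, and let $(a_j)$ be a finite or infinite sequence in $(0,a]$. There are pairwise disjoint symplectically star-shaped domains $K_j\subset B^2(t)\times B^{2n-2}(t)$ with $c(K_j)=a_j$.
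\end{Cor}

\begin{proof}
The domains $\psi_j(X_j)$ of Theorem~\ref{th-A}, with $X_j$ star-shaped, have finite capacity at least $a$ by Proposition~\ref{prop-product}. Replace $X_j$ by $\lambda_jX_j\subset X_j$, where $\lambda_j=\sqrt{a_j/c(X_j)}\leq1$, and use (S7).
\end{proof}

\section{Packings of the ball}\label{sec-ball}

\begin{Th}\label{th-B}
Let $n\geq3$, and let $a_1\geq a_2\geq\cdots$ be a finite or infinite sequence of positive numbers with at least two terms. There are pairwise disjoint symplectically star-shaped domains $K_j\subset B^{2n}(1)$ with $c(K_j)=a_j$ for all $j$ if and only if $a_1+a_2<1$.
\end{Th}

\begin{proof}
Suppose that $a_1+a_2<1$. Then $a_2<\frac12$, so we can choose $t,t'$ with
\[
a_2<t<t'<\min\{\tfrac12,\,1-a_1\}.
\]
Let $K_1=\overline{B^{2n}(a_1)}$. Its capacity is at least $a_1$ by Lemma~\ref{lem-sphere} and (S6), and at most $a_1$ by (S7). We embed $P=B^2(t)\times B^{2n-2}(t)$ in the shell $B^{2n}(1)\setminus K_1$.

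Apply Theorem~\ref{th-Traynor} to each factor of $P$. This embeds a neighborhood of $\overline P$ symplectically into $(0,t')\times\Delta^{n-1}(t')\times T^n$. Consider the affine map
\[
A(s,y)=\Big(1-s-\sum_i y_i,\ y\Big),\qquad (s,y)\in\R\times\R^{n-1}.
\]
Its linear part lies in $\mathrm{GL}(n,\Z)$. Letting the inverse transpose act on $T^n$, we obtain a symplectomorphism of $\R^n\times T^n$. On $(0,t')\times\Delta^{n-1}(t')$ all coordinates of $A$ are positive, because $2t'<1$. Their sum is $1-s$, which lies in $(a_1,1)$. So the composition embeds a neighborhood of $\overline P$ into the shell. By Theorem~\ref{th-ext} it agrees on $\overline P$ with a symplectomorphism $\iota$ of $\C^n$.

Corollary~\ref{cor-prescribed} provides disjoint symplectically star-shaped domains in $P$ with capacities $a_2,a_3,\ldots$. Their images under $\iota$ are the required $K_2,K_3,\ldots$.

Conversely, suppose that the $K_j$ exist. By compactness $K_1\cup K_2\subset B^{2n}(r)$ for some $r<1$. Let $H_i$ be compactly supported in $\Int K_i$ for $i=1,2$, and put $H=H_1+\bar H_2$. The supports are disjoint, so $\bar H=\bar H_1+H_2$. In a large torus, $K_1$ and $K_2$ are disjoint simply connected Liouville domains. Hence (S5) and (S6) give $c(H)\geq c(H_1)$ and $c(\bar H)\geq c(H_2)$. By (S8),
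\[
c(H_1)+c(H_2)\leq r .
\]
Taking suprema over $H_1$ and $H_2$ gives $a_1+a_2\leq r<1$.
\end{proof}

\section{Examples}\label{sec-examples}

We keep the assumption $n\geq3$.

\subsection{Displacement energy}
Theorem~\ref{th-B} and (S7) give a statement in which spectral invariants do not appear.

\begin{Cor}
For each $a<\frac12$, the ball $B^{2n}(1)$ contains infinitely many pairwise disjoint symplectically star-shaped domains, each with displacement energy at least $a$ in $\C^n$.
\end{Cor}

Their volumes are summable. So their Gromov widths tend to zero, in agreement with Example~\ref{ex-balls}.

\subsection{Polydiscs}
In a polydisc there is no constraint even on pairs.

\begin{Cor}
Let $U$ be an open set with $B^2(t)\times B^{2n-2}(t)\subset U\subset B^2(t)\times\C^{n-1}$, for instance a polydisc whose smallest factor is $B^2(t)$. A sequence $a_1\geq a_2\geq\cdots>0$ is the sequence of capacities of disjoint symplectically star-shaped domains in $U$ if and only if $a_1<t$.
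\end{Cor}

\begin{proof}
Sufficiency is Corollary~\ref{cor-prescribed}. A compact subset of $B^2(t)\times\C^{n-1}$ has displacement energy less than $t$, so necessity follows from (S7).
\end{proof}

\subsection{Superadditive sequences of capacities}
In dimension four, the ECH capacities \cite{Hu} are superadditive under disjoint union and grow like $\sqrt k$ on the ball. In higher dimensions, a sequence with superadditivity and sublinear growth cannot dominate any positive multiple of the spectral capacity.

\begin{Cor}
Let $d_1,d_2,\ldots$ be real-valued functions on finite disjoint unions of symplectically star-shaped domains in $\C^n$, and let $\kappa>0$. Assume that:
\begin{itemize}
\item[(a)] each $d_k$ is monotone under inclusion;
\item[(b)] $d_{k+l}(X\cup Y)\geq d_k(X)+d_l(Y)$ whenever $X\cap Y=\emptyset$;
\item[(c)] $d_1(K)\geq\kappa\,c(K)$ for every symplectically star-shaped domain $K$.
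\end{itemize}
Then $d_k\big(\overline{B^{2n}(1)}\big)\geq\kappa k/2$ for all $k$.
\end{Cor}

\begin{proof}
For $a<\frac12$, Theorem~\ref{th-B} gives $k$ disjoint domains of capacity $a$ in the ball. By (a)--(c) we get $d_k\big(\overline{B^{2n}(1)}\big)\geq\kappa ka$. Let $a$ tend to $\frac12$.
\end{proof}

\end{document}
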